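\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage{tcolorbox}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\AWs}{\mathcal{AW}^{(\sigma)}_p}
\newcommand{\M}{\mathcal{M}}
\newcommand{\emp}{\widehat{\mu}_n}
\newcommand{\ep}{\varepsilon}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfl}{\mathsf{l}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{The sharp threshold for the fast rate of the\\ smooth adapted Wasserstein distance}
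\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be the law of a process with $T$ steps in $\R^d$ such that $\int e^{q|x|^2/(2\sigma^2)}\mu(dx)<\infty$. Larsson, Park and Wiesel proved that the empirical measure converges to $\mu$ at the fast rate $n^{-1/2}$ in the smooth adapted Wasserstein distance $\AWs$ if $q>8p(2p-1)(T+9)$. We determine the worst-case rate for all $p,q,T$ and $d$. There is a critical exponent $p_*(q,T)$, given by a finite-dimensional optimization problem and independent of $d$, such that the rate is $n^{-1/2}$ for $p<p_*$ and $n^{-p_*/(2p)+o(1)}$ for $p\ge p_*$. No estimator does better. In particular, $q\ge 2p+\sqrt{pT}$ suffices for the fast rate, and the optimal threshold for $q$ is asymptotic to an explicit multiple of $\sqrt T$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mu$ be a Borel probability measure on the path space $(\R^d)^T$, where $d,T\ge1$, and let $\emp$ be the empirical measure of $n$ independent samples from $\mu$. In the $p$-Wasserstein distance $\W_p$, the rate at which $\emp$ approaches $\mu$ deteriorates with the dimension $dT$. In the adapted Wasserstein distance $\AW_p$, which also compares the flow of information, $\emp$ need not converge at all \cite{BBBW}.

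Both defects can be removed by convolving the two measures with $\mathcal N_\sigma=\mathcal N(0,\sigma^2\mathrm I_{dT})$. Larsson, Park and Wiesel \cite{LPW} showed that the resulting distance $\AWs(\emp,\mu)$ has expectation of order $n^{-1/2}$, the \emph{fast rate}, provided that
\begin{equation}\label{eq:moment}
\int e^{q|x|^2/(2\sigma^2)}\,\mu(dx)<\infty
\end{equation}
for a large enough $q$. We ask how large $q$ has to be, and what the rate is when $q$ is smaller. Our answer, Theorem~\ref{thm:main}, reads as follows.

\begin{tcolorbox}
Under \eqref{eq:moment}, the worst-case order of $\E[\AWs(\emp,\mu)]$ is $n^{-1/2}$ if $p<p_*$ and $n^{-p_*/(2p)+o(1)}$ if $p\ge p_*$, for a critical exponent $p_*>1$ that depends only on $q$ and $T$.
\end{tcolorbox}

We recall the distances in Section~\ref{sec:dist}, review earlier work in Section~\ref{sec:prior}, and state the results in Section~\ref{sec:main}.

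\subsection{Adapted distances}\label{sec:dist}

A coupling $(X,Y)$ of two laws on $(\R^d)^T$ is \emph{bicausal} if, for each $t<T$, the vector $Y_{1:t}=(Y_1,\dots,Y_t)$ is conditionally independent of $X$ given $X_{1:t}$, and the same holds with $X$ and $Y$ exchanged.

\begin{df}[Smooth adapted Wasserstein distance]
For $1\le p<\infty$, $\sigma>0$ and laws $\mu,\nu$ with finite $p$-th moments,
\[
\AW_p(\mu,\nu)^p:=\inf\E\sum_{t=1}^T|X_t-Y_t|^p,\qquad
\AWs(\mu,\nu):=\AW_p(\mu*\mathcal N_\sigma,\nu*\mathcal N_\sigma),
\]
where the infimum runs over the bicausal couplings of $\mu$ and $\nu$.
\end{df}

Both are metrics; see \cite{PP,BBBE} for background. For $T=1$ every coupling is bicausal, and $\AWs$ is the smooth Wasserstein distance $\W_p^{(\sigma)}$.

\subsection{Prior results}\label{sec:prior}

We express all tail conditions through the parameter $q$ in \eqref{eq:moment}.
\begin{enumerate}[label=(\arabic*)]
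\item \textbf{Fast rate for $\W_p^{(\sigma)}$.} After the work \cite{GGNP} on $p=1,2$, the fast rate was obtained for $q>2(p-1)$ in \cite{NGK}; see also \cite{GKNR}.
\item \textbf{Threshold for $\W_2^{(\sigma)}$.} Block, Jia, Polyanskiy and Rakhlin \cite{BJPR} located the threshold for $p=2$ at $q=1$. In dimension one they also found the worst-case exponent $(1+q)^2/(4(1+q^2))$ for $q<1$. They work with $K$-subgaussian laws, which corresponds to $q=\sigma^2/K^2$.
\item \textbf{Fast rate for $\AWs$.} The case $p=1$ with compact support is in \cite{Hou}, and slower rates for general $p$ are in \cite{BLPW}. For $p>1$ and $T\ge2$, the fast rate is proved in \cite[Theorem 4]{LPW} under $q>8p(2p-1)(T+9)$.
\item \textbf{Distributional limit.} Wang \cite{Wang} recently proved that $\sqrt n\,\AWs(\emp,\mu)$ converges in law in several settings. One is compact support, and another is a class of bounded perturbations of strongly log-concave laws. Under a tail condition alone, the result needs $d=1$ and $q$ above an explicit value, which is at least $2T$ for $1<p\le2$ and at least $p(T+1)-2$ for $p>2$. That paper also shows that the fast rate fails for a Gaussian law with $T=1$ and $q<p-2$.
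\end{enumerate}
Thus the known sufficient conditions for general subgaussian laws grow linearly in $T$. To our knowledge, the threshold was known only for $T=1$ and $p=2$, and the rate below it only if also $d=1$.

\subsection{Main results}\label{sec:main}

The critical exponent is the value of a one-dimensional-state optimization problem, which we now describe.

\begin{df}[Critical exponent]\label{df:config}
Let $q>0$. A \emph{configuration} of length $T$ consists of a point $x\in[0,\infty)^T$ and a finite set of \emph{atoms} $A=(L,a)\in\R\times\R^T$ with $L\ge q|a|^2$, one of which is the origin $(0,0)$. Put $S_t(A):=L+|x_{1:t}-a_{1:t}|^2$ and, with minima taken over the atoms,
\[
m_t:=\min S_t(A),\qquad
\ell_1:=\min\big\{\tfrac L2+(x_1-a_1)_+^2\big\},\qquad
\ell_t:=\min\big\{S_{t-1}(A)+(x_t-a_t)_+^2\big\}\quad(t\ge2).
\]
Let $V:=\sum_{t=1}^T(m_t-\ell_t)$. We define $\beta_T(q)$ as the smallest number such that $V\le\beta_T(q)\,m_T$ for all configurations of length $T$, and we set $p_*(q,T):=1/\beta_T(q)$.
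\end{df}

It is enough to use $T$ atoms besides the origin (Lemma~\ref{lem:max}), so the problem is finite-dimensional. One should think of an atom as a point mass $e^{-hL}$ at $\sigma\sqrt{2h}\,a$, with $h$ large. At the point $\sigma\sqrt{2h}\,x$ the smoothed density is then about $e^{-hm_T}$, and the sampling error forces a displacement of about $n^{-1/2}e^{hV}$. The term $m_1-\ell_1$ creates this displacement, and each later term amplifies it.

For $M>1$, let $\M=\M_{q,M}$ be the set of laws on $(\R^d)^T$ for which the integral in \eqref{eq:moment} is at most $M$.

\begin{thm}[Sharp rate]\label{thm:main}
Let $d,T\ge1$, $1\le p<\infty$, $\sigma,q,\ep>0$ and $M>1$. Put $p_*=p_*(q,T)$ and $\alpha=\frac12\min\{1,p_*/p\}$. The constants $c,C>0$ below do not depend on $n$.
\begin{enumerate}[label=(\alph*)]
\item The empirical measure satisfies
\[
\sup_{\mu\in\M}\E[\AWs(\emp,\mu)]\le
\begin{cases}Cn^{-1/2}&\text{if }p<p_*,\\ Cn^{-\alpha+\ep}&\text{if }p\ge p_*.\end{cases}
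\]
\item Every estimator $\widetilde\mu_n$ based on $n$ samples satisfies
\[
\sup_{\mu\in\M}\E[\AWs(\widetilde\mu_n,\mu)]\ge c\max\{n^{-1/2},n^{-\alpha-\ep}\}.
\]
\item If $p>p_*$, there is a single law $\mu$ with \eqref{eq:moment} such that $\limsup_n n^{\alpha+\delta}\,\E[\AWs(\emp,\mu)]=\infty$ for all $\delta>0$.
\end{enumerate}
\end{thm}

The next result makes the exponent explicit. Write
\[
\theta(q):=\frac{2q+(q-1)_+^2}{(1+q)^2},\qquad
F(y):=\int_0^y\frac{2\,dz}{1-\sqrt z}=-4\big(\log(1-\sqrt y)+\sqrt y\big).
\]

\begin{thm}[Size of the critical exponent]\label{thm:beta}
\begin{enumerate}[label=(\alph*)]
\item We have $\beta_1(q)=1-\theta(q)$.
\item For all $T\ge1$,
\[
\theta(q)\Big(1-\frac1{(1+q)^2}\Big)^{T-1}\le1-\beta_T(q)\le\theta(q)\Big(1-\frac1{(1+2q)^2}\Big)^{T-1}.
\]
\item If $q\to\infty$ and $T/q^2\to\tau\in(0,\infty)$, then $F(\beta_T(q))\to\tau$.
\end{enumerate}
\end{thm}

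\begin{cor}[Sharp threshold]\label{cor:q}
Let $1<p<\infty$ and $q_*(p,T):=\inf\{q>0:p_*(q,T)>p\}$. If $q>q_*$, the fast rate holds for every $\mu$ satisfying \eqref{eq:moment}. If $q<q_*$, it fails for some such $\mu$. Moreover,
\begin{gather*}
q_*(p,1)=\frac{1-\sqrt{p(2-p)}}{p-1}\quad(p\le2),\qquad q_*(p,1)=p-1+\sqrt{p(p-2)}\quad(p\ge2),\\
\max\Big\{q_*(p,1),\tfrac12\big(\sqrt{(p-1)(T-1)}-1\big)\Big\}\le q_*(p,T)\le2p+\sqrt{pT},\\
\lim_{T\to\infty}\frac{q_*(p,T)}{\sqrt T}=\frac12\Big(\log\frac{\sqrt p}{\sqrt p-1}-\frac1{\sqrt p}\Big)^{-1/2}.
\end{gather*}
\end{cor}

For $p=T=2$, the theorem of \cite{LPW} requires $q>528$, whereas Theorem~\ref{thm:beta}(b) gives $1.63\le q_*(2,2)\le2.07$. For $T=1$, our results extend the threshold and the exponent of \cite{BJPR} to all $p$ and $d$.

\begin{rmk}[The cost of adaptedness]
The distance $\W_p^{(\sigma)}$ on the path space is the case $T=1$ in dimension $dT$, so its critical exponent is $p_*(q,1)$. Theorem~\ref{thm:beta} gives $p_*(q,T)<p_*(q,1)$ for $T\ge2$. For $p$ between these values, $\W_p^{(\sigma)}$ has the fast rate on $\M$, while no estimator attains it in $\AWs$.
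\end{rmk}

\begin{rmk}[What remains open]
At $p=p_*$ we obtain $n^{-1/2+o(1)}$ and do not decide whether the fast rate itself holds. For fixed $T\ge2$ we have no closed formula for $p_*$.
\end{rmk}

Bounding a transport distance by a velocity field along the linear interpolation is a standard idea \cite{AGS,GKNR}, and triangular flows are used for $\AWs$ in \cite{Wang}. We take the decomposition into unit cubes from \cite{BJPR}, and our lower bound starts from their example of a far, light atom separated from the bulk by a region of low density. The new ingredients are the variational problem, a velocity field whose size matches it, and a lower bound that follows the error through successive time steps.

\subsection{Applications}

The results tell us how much smoothing is needed. Suppose that $\int e^{\lambda\cdot x}\mu(dx)\le e^{K^2|\lambda|^2/2}$ for all $\lambda$. Then \eqref{eq:moment} holds for all $q<\sigma^2/K^2$, so the fast rate holds once $\sigma>K\sqrt{q_*(p,T)}$. For fixed $p>1$ this bandwidth is of order $KT^{1/4}$, compared with $KT^{1/2}$ from the conditions of \cite{LPW,Wang}. For $p=1$ every bandwidth works, because $p_*>1$.

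\subsection{Notation and preparations}\label{sec:nota}

By scaling we take $\sigma=1$ from now on, and we write $\mu^\sigma=\mu*\mathcal N_\sigma$. The standard Gaussian density in any dimension is $\varphi$. We put $x_{<t}=x_{1:t-1}$, $N=dT$ and
\[
\kappa:=\frac q{1+q},\qquad c_q:=\frac{(1+q)^2}{4q}\ \text{ for }q\ge1,\qquad c_q:=1\ \text{ for }q\le1.
\]
Since $qa^2+(x-a)^2\ge\kappa x^2$, every configuration satisfies
\begin{equation}\label{eq:basic}
0=m_0\le m_{t-1}\le\ell_t\le m_t,\qquad \kappa|x_{1:t}|^2\le m_t\le|x_{1:t}|^2 .
\end{equation}
In particular $\beta_T\le1$. Appending a zero coordinate to $x$ and to all atoms shows that $\beta_T$ is nondecreasing in $T$. So Theorem~\ref{thm:beta}, whose proof in Section~\ref{sec:beta} is independent of the other sections, gives
\begin{equation}\label{eq:pc}
1<p_*\le1/\beta_1\le2c_q.
\end{equation}

We use three known facts.
\begin{enumerate}[label=(F\arabic*)]
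\item\label{F1} If $\W_p(\mu_j,\mu)\to0$, then $\AWs(\mu_j,\mu)\to0$ \cite{BLPW}.
\item\label{F2} Let a weakly continuous curve of probability densities $(\rho_s)_{s\in[0,1]}$ solve $\partial_s\rho_s+\dv(\rho_sv_s)=0$. Suppose that $v_s$ is locally bounded and locally Lipschitz, uniformly in $s$, and that $\iint|v_s|\rho_s\,dx\,ds<\infty$. Then the flow $\Phi_s(x)$ of $v$ exists on $[0,1]$ for $\rho_0$-a.e.\ $x$ and maps $\rho_0$ to $\rho_s$ \cite[Proposition 8.1.8]{AGS}.
\item\label{F3} If $\chi^2(\nu'\|\nu)\le2/n$, then every estimator based on $n$ samples has expected $\AWs$-error at least $\frac14e^{-2}\AWs(\nu,\nu')$ under $\nu$ or under $\nu'$. This is Le Cam's two-point bound combined with \cite[Lemma 2.6]{Tsy}.
\end{enumerate}
Three technical lemmas on configurations are collected in Appendix~\ref{app}.

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:upper}

In this section $\beta=\beta_T(q)$, and constants $C$ are uniform over $\mu\in\M$. We write $f\preceq g$ if $f(x)\le e^{C(1+|x|)}g(x)$.

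We may assume that $\mu$ has compact support. Indeed, the images of $\mu$ under the radial projections onto large balls lie in $\M$ and converge to $\mu$ in $\W_p$, and the projections eventually fix the sample. So \ref{F1} and Fatou's lemma transfer any uniform bound to $\mu$.

\subsection{Outline of the proof}

\textbf{Step 1:} We move $\mu^\sigma$ to $\emp^\sigma$ along an explicit vector field $v$ whose $t$-th component depends only on $x_{1:t}$. Its flow gives a bicausal coupling.

\textbf{Step 2:} Where the density is not too small, we show that $|v|$ is at most about $n^{-1/2}(\text{density})^{-\beta}$. This bound is $p$-integrable when $p\beta<1$.

\textbf{Step 3:} We discard the remaining region and take expectations.

\subsection{Step 1: An adapted flow}

Fix a smooth radial probability density $\chi$ supported in the unit ball of $\R^d$. For $y,z,a\in\R^d$ set
\[
K_0(z):=z\int_0^1(\chi-\varphi)(\tau z)\,\tau^{d-1}d\tau,\qquad
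K(y,a):=K_0(y-a)+a\int_0^1\chi(y-\tau a)\,d\tau .
\]
Then $\dv K_0=\chi-\varphi$, and hence
\begin{equation}\label{eq:divK}
\dv_yK(y,a)=\chi(y)-\varphi(y-a).
\end{equation}
As $\chi-\varphi$ is radial with integral zero, $K_0(z)=z\int_1^\infty\varphi(\tau z)\tau^{d-1}d\tau$ for $|z|\ge1$. Thus each derivative of $K_0$ is bounded by a polynomial times $\varphi$. The second term of $K$ vanishes unless $y$ is within distance $1$ of the segment $[0,a]$.

Let $\xi:=\emp-\mu$ and $\nu:=\mu+s\xi$ for $s\in[0,1]$; we suppress $s$ from the notation. Put
\[
\rho_t(x):=\int\varphi(x_{1:t}-a_{1:t})\,\nu(da),\quad
\dot\rho_t:=\partial_s\rho_t,\quad
\bar a_{<t}(x):=\frac1{\rho_{t-1}}\int a_{<t}\,\varphi(x_{<t}-a_{<t})\,\nu(da).
\]
We define $v=(v_1,\dots,v_T)$ recursively by
\begin{equation}\label{eq:v}
v_t(x):=\frac1{\rho_t(x)}\int K(x_t,a_t)\,\omega_t(da),
\end{equation}
where $\omega_1:=\xi$ and, for $t\ge2$,
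\[
\omega_t(da):=\varphi(x_{<t}-a_{<t})\Big\{\xi(da)+\Big[v_{<t}\cdot(a_{<t}-\bar a_{<t})-\frac{\dot\rho_{t-1}}{\rho_{t-1}}\Big]\nu(da)\Big\}.
\]

\begin{lem}\label{lem:flow}
The flow $\Phi_s$ of $v$ maps $\mu^\sigma$ to $(\mu+s\xi)^\sigma$. If $X\sim\mu^\sigma$ and $Y=\Phi_1(X)$, then $(X,Y)$ is bicausal.
\end{lem}

\begin{proof}
We show by induction on $t$ that $\dot\rho_t+\sum_{u\le t}\dv_{x_u}(\rho_tv_u)=0$. The equation for $t-1$ says that
\[
\sum_{u<t}\dv_{x_u}v_u=-\dot\rho_{t-1}/\rho_{t-1}-v_{<t}\cdot(\bar a_{<t}-x_{<t}).
\]
Therefore $\dot\rho_t+\sum_{u<t}\dv_{x_u}(\rho_tv_u)=\int\varphi(x_t-a_t)\,\omega_t(da)$, which also holds for $t=1$. Since $\omega_t$ has total mass zero, \eqref{eq:divK} shows that the right side equals $-\dv_{x_t}(\rho_tv_t)$.

The field $v$ is smooth. Because $\mu$ has compact support, induction on $t$ gives $|v|\le e^{C'(1+|x|)}$ for some $C'$ depending on the support, while $\rho_T$ has Gaussian tails. So \ref{F2} applies. The first $t$ coordinates of the flow solve a closed system, so $Y_{1:t}$ is an injective continuous function of $X_{1:t}$. Hence $X_{1:t}$ and $Y_{1:t}$ generate the same $\sigma$-field, which implies bicausality.
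\end{proof}

\subsection{Step 2: A pointwise bound on the velocity}

Partition $\R^N$ into half-open unit cubes and keep those with $\mu(Q)>0$. Let $a^Q$ be the center of $Q$ and $L_Q:=\max\{-2\log\mu(Q),\,q|a^Q|^2\}$. By Markov's inequality,
\begin{equation}\label{eq:LQ}
e^{-L_Q/2}\le\mu(Q)\le e^{C(1+|a^Q|)}e^{-L_Q/2}.
\end{equation}
With $r_0:=1+\sqrt d$, define
\[
S_t^Q(x):=L_Q+|x_{1:t}-a^Q_{1:t}|^2,\qquad
D_t^Q(x):=|x_{<t}-a^Q_{<t}|^2+|x_t-a_t^Q|^2\,\ind{\dist(x_t,[0,a_t^Q])>r_0}.
\]
We add one formal index $o$ with $a^o=0$ and $L_o=0$. Taking minima over all cubes and $o$, we set
\[
\sfm_t:=\min S_t^Q,\qquad \sfl_t:=\min\{L_Q+D_t^Q\},\qquad \sfl_t':=\min\{L_Q/2+D_t^Q\}.
\]
Then $\sfl_t'\le\sfl_t\le\sfm_t\le|x_{1:t}|^2$ and $\kappa|x_{1:t}|^2\le\sfm_t\le\sfm_T$. All minimizers satisfy $|a^Q|\le C|x|$.

\begin{lem}\label{lem:reduce}
For all $x$ and $1\le t_0\le T$,
\[
\sfm_{t_0}-\sfl'_{t_0}+\sum_{t>t_0}(\sfm_t-\sfl_t)\le\beta\,\sfm_T+C(1+|x|).
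\]
\end{lem}

\begin{proof}
We build a configuration with the point $(|x_1|,\dots,|x_T|)$ and one atom $A^t$ for each $t\ge t_0$. Let $Q$ attain $\sfl'_{t_0}$ if $t=t_0$, and $\sfl_t$ if $t>t_0$. The location $a$ of $A^t$ has coordinates $a_u=|x_u|-|x_u-a^Q_u|$, with one exception: if $\dist(x_t,[0,a_t^Q])\le r_0$, we take $a_t=|x_t|+|x_t-a_t^Q|\le|a_t^Q|+2r_0$. Then $|a|\le|a^Q|+2r_0$, so $A^t=(L_Q+C(1+|x|),a)$ is an atom for a suitable $C$.

The distances to $x$ are preserved in every coordinate. Thus $m_u\ge\sfm_u$ for all $u$, and $\ell_t\le\sfl_t+C(1+|x|)$ for $t>t_0$. Lemma~\ref{lem:late}, applied to $A^{t_0}$, gives
\[
\sum_{t\ge t_0}m_t-\beta m_T\le\sfl'_{t_0}+\sum_{t>t_0}\sfl_t+C(1+|x|).
\]
As $\beta\le1$, the left side does not increase when each $m_t$ is replaced by $\sfm_t$.
\end{proof}

We need two elementary estimates. First, for $a\in Q$, the functions $\varphi(x_{1:t}-a_{1:t})$ and $\varphi(x_{<t}-a_{<t})K(x_t,a_t)$ and their $a$-derivatives up to order $N$ are bounded by
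\begin{equation}\label{eq:kernel}
e^{C(1+|x|+|a^Q|)}e^{-D_t^Q(x)/2}.
\end{equation}
Also, $\varphi(x_{1:t}-a_{1:t})$ equals $\varphi(x_{1:t}-a^Q_{1:t})$ up to a factor $e^{\pm C(1+|x|+|a^Q|)}$. Second, if $z\le|x|^2$ and $z_Q\ge\max\{z,L_Q/2\}$ for all $Q$, then
\begin{equation}\label{eq:sum}
\sum_Qe^{C|a^Q|}e^{-z_Q/2}\preceq e^{-z/2}.
\end{equation}
Indeed, only polynomially many cubes have $q|a^Q|^2\le4|x|^2$, and the others have $z_Q\ge|x|^2+q|a^Q|^2/4$.

To measure the sampling error on a cube, put
\[
\|\xi\|_Q:=\sum_{I\subset\{1,\dots,N\}}\int_Q\big|\xi\big(Q\cap\{a:a^i\ge y^i\text{ for }i\in I\}\big)\big|\,dy,
\qquad
\Xi:=\sum_Qe^{-|a^Q|}\frac{\|\xi\|_Q}{\sqrt{\mu(Q)}},
\]
where superscripts denote scalar coordinates. The fundamental theorem of calculus in each variable gives $|\int_Qf\,d\xi|\le\|f\|_{C^N(Q)}\|\xi\|_Q$. Moreover $\E\|\xi\|_Q\le2^N\sqrt{\mu(Q)/n}$, so
\begin{equation}\label{eq:Xi}
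\E[\Xi]\le Cn^{-1/2}.
\end{equation}

Now fix $1\le p<p_*$. By \eqref{eq:pc} we can choose $\ep\in(0,\frac14)$ with $(1+\ep)p<2c_q(1-4\ep)^2$. Call $Q$ \emph{heavy} if $\mu(Q)\ge n^{-1+\ep}$ and \emph{light} otherwise. Let $\Omega_0$ be the event that $\frac12\le\emp(Q)/\mu(Q)\le2$ for all heavy cubes and that the light cubes have total $\emp$-mass at most $n^{-1+2\ep}$. There are at most $n$ heavy cubes, and the light cubes have total $\mu$-mass at most $Cn^{-1+\ep}(1+\log n)^{N/2}$. So Chernoff's bound gives $\PP(\Omega_0^c)\le C/n$.

The region on which we control $v$ depends on the farthest of the samples $X^{(1)},\dots,X^{(n)}$. Define $k\ge0$ and $\Lambda$ by
\[
n^k:=\max\Big\{1,\frac1n\max_{j\le n}e^{q|X^{(j)}|^2/2}\Big\},\qquad
\Lambda:=\frac{(1+\ep)\,p\log n}{1+k}.
\]
Note that $\E[n^k]\le1+M$.

\begin{lem}\label{lem:point}
Let $n\ge C$. On $\Omega_0\cap\{k\le\frac12\}$, for all $s\in[0,1]$ and all $x$ with $\sfm_T(x)\le\Lambda$,
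\[
\rho_T\preceq e^{-\sfm_T/2},\qquad |v|\preceq\Xi\,e^{\beta\sfm_T/2}.
\]
\end{lem}

\begin{proof}
We claim that for each $t$,
\begin{gather}
e^{-\sfm_t/2}\preceq\rho_t\le\int(1+|a|)\,\varphi(x_{1:t}-a_{1:t})\,\nu(da)\preceq e^{-\sfm_t/2},\label{eq:e1}\\
\int(1+|a|)\,\varphi(x_{<t}-a_{<t})\,|K(x_t,a_t)|\,\nu(da)\preceq e^{-\sfl_t/2},\label{eq:e2}\\
|\dot\rho_t|+\Big|\int\varphi(x_{<t}-a_{<t})K(x_t,a_t)\,\xi(da)\Big|\preceq\Xi\,e^{-\sfl'_t/2}.\label{eq:e3}
\end{gather}
The bound \eqref{eq:e3} follows from $\|\xi\|_Q\le\Xi e^{|a^Q|}\sqrt{\mu(Q)}$ and \eqref{eq:LQ}--\eqref{eq:sum}. The same three estimates give the upper bounds in \eqref{eq:e1} and \eqref{eq:e2} for $\mu$, and hence for the part of $\emp$ on heavy cubes.

Next let $Q$ be a light cube that contains a sample, so that $q|a^Q|^2\le2(1+k)\log n+C\sqrt{\log n}$. Put
\[
L:=2(1-3\ep)\log n,\qquad r:=|a^Q|+r_0,\qquad q_1:=q\,\frac{1-4\ep}{1+k}.
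\]
Then $L\ge q_1r^2$ for large $n$, and $D_t^Q\ge(|x_{1:t}|-r)_+^2$. Since $c_q/q$ is nonincreasing in $q$, we have $c_{q_1}L\ge c_q(q_1/q)L\ge\Lambda$. Lemma~\ref{lem:dom} yields
\[
L+D_t^Q\ge\min\{|x_{1:t}|^2,\Lambda\}\ge\sfm_t.
\]
The light samples have total mass at most $n^{-1+2\ep}$, and $e^{C|a^Q|}\le n^\ep$ for large $n$. By \eqref{eq:kernel}, their contribution to either integral is $\preceq e^{-\sfm_t/2}\le e^{-\sfl_t/2}$.

It remains to bound $\rho_t$ from below. A light cube has $c_qL_Q>\Lambda\ge\sfm_t$, so by Lemma~\ref{lem:dom} it can attain $\sfm_t$ only if $\sfm_t=|x_{1:t}|^2$. Thus $\sfm_t$ is attained at a heavy cube or at $o$. In the first case we use $\nu(Q)\ge\frac12e^{-L_Q/2}$. In the second we use a cube with $|a^Q|\le C$ and $\mu(Q)\ge1/C$, which exists and is heavy for large $n$. This proves the claim.

By \eqref{eq:e1}, $|\bar a_{<t}|\preceq1$. Put $U_0:=0$ and $U_t:=|v_{1:t}|+|\dot\rho_t|/\rho_t$. Inserting \eqref{eq:e1}--\eqref{eq:e3} into \eqref{eq:v} gives
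\[
U_t\preceq e^{(\sfm_t-\sfl_t)/2}\,U_{t-1}+\Xi\,e^{(\sfm_t-\sfl'_t)/2}.
\]
Iterating this and applying Lemma~\ref{lem:reduce} finishes the proof.
\end{proof}

\subsection{Step 3: Completion of the proof}

Let $(X,Y)$ be the coupling from Lemma~\ref{lem:flow}. Norms $\|\cdot\|_r$ refer to this coupling, with the sample held fixed. Put $A_p:=\|1\wedge|X-Y|\|_p$. We first show that
\begin{equation}\label{eq:trunc}
\E[A_p]\le Cn^{-1/2}\qquad\text{for }1\le p<p_*.
\end{equation}
We may assume that $n$ is large. Since $A_p\le1$, the event $\Omega_0^c$ is negligible, and $A_p\le n^{k-1/2}$ when $k>\frac12$. So we work on $\Omega_0\cap\{k\le\frac12\}$.

Let $G:=\{\sqrt{\sfm_T}\le\sqrt\Lambda-1\}$ and $G^+:=\{\sfm_T\le\Lambda\}$. The function $\sqrt{\sfm_T}$ is $1$-Lipschitz, so a path that starts in $G$ and leaves $G^+$ first travels a distance of at least $1$ inside $G^+$. Hence
\[
1\wedge|X-Y|\le\ind{X\notin G}+\int_0^1(|v|\mathbf 1_{G^+})(\Phi_s(X))\,ds .
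\]
By Lemma~\ref{lem:point} and $\sfm_T\ge\kappa|x|^2$,
\[
\int_{G^+}|v|^p\rho_T\,dx\le\Xi^p\int e^{C(1+|x|)}e^{-(1-p\beta)\kappa|x|^2/2}\,dx\le C\,\Xi^p .
\]
The density of $\mu^\sigma$ is $\preceq e^{-\sfm_T/2}$ everywhere, by \eqref{eq:LQ} and \eqref{eq:sum}. Therefore
\[
\mu^\sigma(G^c)\le Ce^{-(1-\ep/3)(\sqrt\Lambda-1)^2/2}\le Cn^{-p/(2(1+k))}\le C\,(n^{k-1/2})^p.
\]
Minkowski's inequality gives $A_p\le C(\Xi+n^{k-1/2})$. Now \eqref{eq:trunc} follows from \eqref{eq:Xi} and $\E[n^k]\le1+M$.

Finally let $p\ge1$ be arbitrary. Choose $1\le p_1<p_*$ and $p_2>p$ with $p_1\le p_2$, and let $1/r=1/p-1/p_2$. By H\"older's inequality,
\[
\AWs(\emp,\mu)\le C\|X-Y\|_p\le CA_{p_2}\,\|1\vee|X-Y|\|_r\le CA_{p_1}^{p_1/p_2}\Big(1+\int|a|^r\,\emp(da)\Big)^{1/r}.
\]
By Chebyshev's inequality, the last factor is at most $C$ outside an event of probability $C/n$. By the Cauchy--Schwarz inequality, that event contributes at most $Cn^{-1/2}$ to the expectation. Jensen's inequality and \eqref{eq:trunc} then give $\E[\AWs(\emp,\mu)]\le Cn^{-p_1/(2p_2)}$. If $p<p_*$, take $p_1=p_2$. Otherwise take $p_1$ close to $p_*$ and $p_2$ close to $p$. \qed

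\section{The rate is sharp}\label{sec:lower}

We identify $\R^T$ with the paths that stay on the first coordinate axis of $\R^d$. For a signed measure $\nu$, let $\|\nu\|_{(q)}:=\int e^{q|x|^2/2}\,|\nu|(dx)$.

\begin{prop}[Two close laws]\label{prop:two}
Let $\mu_0$ be a finitely supported law on $\R^T$, let $p\ge1$ and $\delta>0$. There are finitely supported laws $\nu_n,\nu_n'$ on $\R^T$ that converge to $\mu_0$ in $\|\cdot\|_{(q)}$ and satisfy, for all large $n$,
\[
\chi^2(\nu_n'\|\nu_n)\le2/n,\qquad \AWs(\nu_n,\nu_n')\ge n^{-p_*/(2p)-\delta}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
For (b), apply \ref{F3} twice. Proposition~\ref{prop:two} with $\mu_0=\delta_0$ gives the bound $cn^{-p_*/(2p)-\ep}$ for large $n$. The laws $\frac12(\delta_0+\delta_a)$ and $\frac12(\delta_0+\delta_a)+\frac1{2\sqrt n}(\delta_a-\delta_0)$, with $a\ne0$ small, give the bound $cn^{-1/2}$ for all $n$, because their means differ by $a/(2\sqrt n)$.

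For (c), consider the purely atomic laws on $\R^T$ with finite norm $\|\cdot\|_{(q)}$. They form a complete metric space in which the finitely supported laws are dense. By \ref{F1}, the map $\mu\mapsto\E[\AWs(\emp,\mu)\wedge j]$ is continuous for each $j$, so $r_n(\mu):=\E[\AWs(\emp,\mu)]$ is lower semicontinuous. Hence the sets
\[
\{\mu:r_n(\mu)>n^{-\alpha-1/j}\text{ for some }n\ge j\},\qquad j\ge1,
\]
are open. They are dense by Proposition~\ref{prop:two} and \ref{F3}. By Baire's theorem they have a common element, which has the required property.
\end{proof}

The rest of this section proves Proposition~\ref{prop:two}. We construct test functions backwards in time. Each is a conditional probability of a tail event defined by the next one, so bicausality passes a discrepancy from one time step to the next.

Write $\beta=\beta_T(q)$. We replace $T$ by the smallest length with the same value of $\beta$. This is harmless: we give the new atoms zero coordinates at later times, and we only look at the first $T$ steps of a coupling.

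\subsection{Step 1: Preparing a configuration}

Take a maximizing configuration from Lemma~\ref{lem:max}, scaled so that $m_T=1$ and $V=\beta$. Its minimum $\ell_1$ is attained at an atom $B=(L,b)$ with $0<L\le2\beta$. Put $\Sigma_t:=\sum_{u=2}^t(\ell_u-m_{u-1})$, so that $V=m_T-\ell_1-\Sigma_T$.

To \emph{reflect} a coordinate $a_t$ of an atom means to replace it by $x_t-|x_t-a_t|$. This preserves every $S_u$ and does not increase $|a|$. We have
\begin{equation}\label{eq:strict}
(x_1-b_1)_+^2<m_1,\qquad (x_1-b_1)_+^2+\Sigma_t<|x_{1:t}-b_{1:t}|^2\quad(2\le t\le T).
\end{equation}
The first inequality follows from $\ell_1\le m_1$ and $L>0$. For the second, add the full reflection of $B$ to the configuration, which changes no $m_u$ or $\ell_u$. Lemma~\ref{lem:late} and the minimality of $T$ give
\[
m_t-\tfrac L2-|x_{1:t}-b_{1:t}|^2+\sum_{u>t}(m_u-\ell_u)\le\beta_{T-t+1}<V,
\]
which rearranges to the claim.

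Perturb $x$ and the atoms other than the origin so that the following hold: $x_t>0$ and $a_t\ne x_t$ for all $t$ and all atoms; the constraint in Definition~\ref{df:config} is strict except at the origin; and for each $t\ge1$ the values $S_t(A)$ are distinct. Call $t\ge2$ \emph{active} if $\ell_t<m_t$ and \emph{idle} otherwise. Now form a new configuration from the following atoms.
\begin{itemize}
\item The \emph{background atoms} are the full reflections of all atoms. They satisfy $a_t<x_t$ for all $t$.
\item For each active $t$, take an atom attaining $\ell_t$, reflect all coordinates except the $t$-th, and slightly increase its value of $L$. Call the result $B^t$ and its location $b^t$. Then $b^t_t>x_t$.
\item Do the same with $B$ and $t=1$, and keep the name $B=(L,b)$ for the result.
\end{itemize}
In the new configuration, $m_t$ is attained only at one background atom, whose location we call $a^{(t)}$. For active $t$, the minimum $\ell_t<m_t$ is attained only at $B^t$. For idle $t$, we have $\ell_t=m_t$, attained only at $a^{(t)}$. From now on we let $\ell_1$ stand for $L/2+(x_1-b_1)_+^2$, and define $V$ accordingly.

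Given $\gamma>0$, all these changes can be made so small that \eqref{eq:strict} still holds and, with $\beta':=\beta+\gamma$,
\begin{equation}\label{eq:gamma}
m_T<1+\gamma,\qquad 0<\beta'-V<2\gamma,\qquad L<2\beta'.
\end{equation}
All these properties persist under further small changes of $b_1$ and of the vectors $b^t_{<t}$.

\subsection{Step 2: The two laws}

Define $h$ by $e^{2h\beta'}=n$, and put $R:=\sqrt{2h}$ and $\eta:=e^{-h(L/2+\beta')}\le e^{-hL}$. Summing over the atoms $A=(L_A,a)$ other than the origin, let
\[
\nu_n\propto\mu_0+\sum_Ae^{-hL_A}\delta_{Ra},\qquad \nu_n':=\frac{\nu_n+\eta\,\delta_{Rb}}{1+\eta}.
\]
Both laws converge to $\mu_0$ in $\|\cdot\|_{(q)}$, because $L_A>q|a|^2$. For large $n$ we have $\chi^2(\nu_n'\|\nu_n)\le\eta^2/\nu_n(\{Rb\})\le2/n$.

Fix any bicausal coupling of the two smoothed laws, and let $(\mathcal F_t)$ be the filtration it generates. Let $X,Y\in\R^T$ be the components of the two paths along the first axis, divided by $R$. The other components of each path are independent noise. So bicausality implies that the law of $X_t$ given $\mathcal F_{t-1}$ is its law given $X_{<t}$, and likewise for $Y$.

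Let $\rho_t$ be the density of $X_{1:t}$, and let $g_t$ be the density of $\mathcal N(b_{1:t},R^{-2}\mathrm I)$. Then $Y_{1:t}$ has density $\widetilde\rho_t/(1+\eta)$, where $\widetilde\rho_t:=\rho_t+\eta g_t\le3\rho_t$. Write $S_t(A;y)$ and $m_t(y)$ for the quantities of Definition~\ref{df:config} at the point $y$. As $h\to\infty$, we have $\rho_t(y)=e^{-h(m_t(y)+o(1))}$ locally uniformly; here $\mu_0$ plays the role of the origin.

\subsection{Step 3: Test functions}

We define smooth functions $\psi_t$ near $x_{1:t}$ by backward recursion, starting from a linear function $\psi_T$. Let $t\ge2$ and suppose that $\partial_t\psi_t(x_{1:t})\ne0$. Then the level set of $\psi_t$ through $x_{1:t}$ is locally a graph $y_t=\zeta_t(y_{<t})$, and we put
\begin{equation}\label{eq:psi}
\psi_{t-1}(y):=\min_A\big\{S_{t-1}(A;y)+(\zeta_t(y)-a_t)_+^2\big\}-m_{t-1}(y).
\end{equation}
By the uniqueness of the minimizers, $\psi_{t-1}$ is smooth near $x_{<t}$. At this point its value is $\ell_t-m_{t-1}$, and its gradient is
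\[
\nabla\psi_{t-1}=
\begin{cases}
2(a^{(t-1)}-b^t)_{<t}&\text{if $t$ is active},\\[2pt]
2(a^{(t-1)}-a^{(t)})_{<t}-2(x_t-a^{(t)}_t)\,\nabla_{<t}\psi_t/\partial_t\psi_t&\text{if $t$ is idle}.
\end{cases}
\]
We can arrange that $\partial_t\psi_t(x_{1:t})\neq0$ for every $t$. Indeed, as we vary $\psi_T$ and the vectors $b^u_{<u}$ with $u>t$, the gradient $\nabla\psi_t$ covers a nonempty open set. This follows by backward induction. At an active step $b^t_{<t}$ is free and does not affect $\psi_t,\dots,\psi_T$. At an idle step $x_t-a^{(t)}_t\ne0$. At each stage we discard the hyperplane $\partial_t\psi_t=0$. Finally, no $\psi_t$ depends on $b_1$, so we may also assume that
\begin{equation}\label{eq:generic}
b_1\ne x_1,\qquad |\psi_1'(x_1)|\ne2(x_1-b_1).
\end{equation}

Let $\ep>0$ be small. Choose $\ep=\ep_T\ge\dots\ge\ep_1>0$ in this order, and put $I_t:=\prod_{u\le t}[x_u-\ep_u,x_u+\ep_u]$. We take these numbers so small that $\psi_t$ is smooth with $\partial_t\psi_t\ne0$ on $I_t$, and $|\zeta_t-x_t|\le\ep_t/4$ on $I_{t-1}$.

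We now construct functions $H_t$ on $I_t$ with
\begin{equation}\label{eq:H}
H_t=e^{-h(\psi_t+o(1))}\quad\text{uniformly on }I_t.
\end{equation}
Let $H_T:=e^{-h\psi_T}$. Given $H_t$ with $t\ge2$, define $G_t$ on $I_{t-1}\times\R$ as follows. It is $0$ for $y_t<x_t-\ep_t$ and $1$ for $y_t>x_t+\ep_t$. On $I_t$,
\[
G_t:=1\wedge\Big(-\operatorname{sgn}(\partial_t\psi_t)\big(\log H_t+h\psi_t(x_{1:t})\big)\Big)_+ .
\]
By \eqref{eq:H}, $G_t$ vanishes for $y_t\le\zeta_t-o(1)$ and equals $1$ for $y_t\ge\zeta_t+o(1)$. Set
\[
H_{t-1}(y):=\E[G_t(X_{1:t})\mid X_{<t}=y].
\]
The Gaussian tail estimate and \eqref{eq:psi} show that \eqref{eq:H} holds for $t-1$.

\subsection{Step 4: Propagation of the discrepancy}

We write $f\lesssim g$ if $f\le e^{C\ep h}g$ for all large $h$, with $C$ independent of $\ep$ and of the coupling. Put $\widetilde H_t:=H_t\rho_t/\widetilde\rho_t\in[H_t/3,H_t]$ and
\begin{gather*}
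\Delta_t:=\E\big[|\log H_t(X_{1:t})-\log\widetilde H_t(Y_{1:t})|;\ X_{1:t},Y_{1:t}\in I_t\big],\qquad E_t:=\eta\,e^{-h|x_{1:t}-b_{1:t}|^2},\\
\pi:=\PP(|X-Y|>\ep_1/2),\qquad J:=\E[|X-Y|;\ X\in I_T].
\end{gather*}
Since $0\le\log H_t-\log\widetilde H_t\le\eta g_t/\rho_t$, replacing $\widetilde H_t$ by $H_t$ changes $\Delta_t$ by at most $3\eta\int_{I_t}g_t\lesssim E_t$. In particular, $\Delta_T\lesssim J+E_T$.

Let $t\ge2$. On the event $\{X_{<t},Y_{<t}\in I_{t-1}\}$, bicausality gives
\[
H_{t-1}(X_{<t})-\widetilde H_{t-1}(Y_{<t})
=\E\big[G_t(X_{1:t})-G_t(Y_{1:t})\mid\mathcal F_{t-1}\big]+\frac{\eta\int(G_tg_t)(Y_{<t},z)\,dz}{\widetilde\rho_{t-1}(Y_{<t})}.
\]
The last term contributes $\lesssim E_t$ in expectation, because $b_t<x_t$. The function $G_t$ is constant on each side of $[x_t-\ep_t/2,x_t+\ep_t/2]$, so on the same event
\[
|G_t(X_{1:t})-G_t(Y_{1:t})|\le|\log H_t(X_{1:t})-\log H_t(Y_{1:t})|\,\ind{X_{1:t},Y_{1:t}\in I_t}+\ind{|X-Y|>\ep_1/2}.
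\]
Dividing by $\inf_{I_{t-1}}\widetilde H_{t-1}$ and using \eqref{eq:H}, we obtain $\Delta_{t-1}\lesssim e^{h(\ell_t-m_{t-1})}(\Delta_t+\pi+E_t)$. For $T\ge2$, iteration yields
\begin{equation}\label{eq:chain}
\Delta_1\lesssim e^{h\Sigma_T}(J+\pi)+\sum_{t=2}^Te^{h\Sigma_t}E_t .
\end{equation}

\subsection{Step 5: The first time step}

We claim that
\begin{equation}\label{eq:first}
\eta\,e^{-h(x_1-b_1)_+^2}\lesssim\begin{cases}\Delta_1+\pi&\text{if }T\ge2,\\ J+\pi&\text{if }T=1.\end{cases}
\end{equation}
Let $T\ge2$ first. Put $y_\pm:=x_1\pm\ep_1/4$ and $A_\pm:=e^{-h\psi_1(y_\pm)}$, and let $\vartheta(w)$ be $(w-A_-)/(A_+-A_-)$ truncated to $[0,1]$. For large $h$ this is a $2$-Lipschitz function of $\log w$. For $0\le u\le\eta$, put $\rho^u:=\rho_1+ug_1$ and $H^u:=H_1\rho_1/\rho^u$. Let $G^u$ equal $\vartheta(H^u)$ on $I_1$, zero to the left of $I_1$, and one to its right. As in Step 4,
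\[
|\E G^\eta(Y_1)-\E G^0(X_1)|\le2\Delta_1+\pi.
\]
On the other hand, $\partial_u(\rho^uG^u)=\varkappa^ug_1$ for a.e.\ $u$, where $\varkappa^u=\vartheta(H^u)-H^u\vartheta'(H^u)$ on $I_1$ and $\varkappa^u=G^u$ elsewhere. Therefore
\begin{equation}\label{eq:diff}
(1+\eta)\big(\E G^\eta(Y_1)-\E G^0(X_1)\big)=\int_0^\eta\!\!\int\varkappa^ug_1\,dy\,du-\eta\,\E G^0(X_1).
\end{equation}
Up to $o(1)$ shifts of the endpoints, $\varkappa^u$ equals $0$ to the left of $y_-$, equals $A_-/(A_--A_+)$ between $y_-$ and $y_+$, and equals $1$ to the right of $y_+$. The last region contributes $e^{-h((y_+-b_1)_+^2+o(1))}$ to $\int\varkappa^ug_1$.

If $\psi_1'(x_1)>0$, the middle value is positive, so there is no cancellation. If $\psi_1'(x_1)<0$, the middle region contributes a negative term of size
\[
\exp\big(-h\big[\psi_1(y_-)-\psi_1(y_+)+\dist(b_1,[y_-,y_+])^2+o(1)\big]\big).
\]
For $b_1>x_1$ this is negligible. For $b_1<x_1$, the exponents of the two contributions differ by $\frac{\ep_1}2\big(|\psi_1'(x_1)|-2(x_1-b_1)\big)+O(\ep_1^2)$. By \eqref{eq:generic} this is nonzero for small $\ep_1$, so one contribution dominates. In all cases $\int\varkappa^ug_1$ has a sign independent of $u$, and its absolute value is $\gtrsim e^{-h(x_1-b_1)_+^2}$.

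Finally, $B$ is the only atom that can lie to the right of $x_1$ at time one. Hence
\[
\E G^0(X_1)\lesssim e^{-hm_1}+e^{-h(L+(x_1-b_1)_+^2)}.
\]
By \eqref{eq:strict} and $L>0$, the last term of \eqref{eq:diff} is negligible when $\ep$ is small. This proves \eqref{eq:first} for $T\ge2$. For $T=1$, let $G^u=\varkappa^u$ be the function that rises linearly from $0$ at $y_-$ to $1$ at $y_+$. Then \eqref{eq:diff} still holds, its left side is $\lesssim J+\pi$ in absolute value, and \eqref{eq:first} follows in the same way.

\subsection{Step 6: Conclusion}

By \eqref{eq:strict}, for small $\ep$ the sum in \eqref{eq:chain} is negligible compared with the left side of \eqref{eq:first}. We conclude that
\[
e^{-h(\beta'-V+m_T)}=\eta\,e^{-h((x_1-b_1)_+^2+\Sigma_T)}\lesssim J+\pi .
\]
Let $D:=\|X-Y\|_p$. Markov's inequality gives $\pi\lesssim D^p$, and H\"older's inequality gives $J\lesssim De^{-hm_T(1-1/p)}$. Since $\beta'>V$, either alternative implies
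\[
D\gtrsim e^{-h(\beta'-V+m_T/p)}.
\]
The coupling was arbitrary, and $e^h=n^{1/(2\beta')}$. By \eqref{eq:gamma}, choosing first $\gamma$ and then $\ep$ small proves Proposition~\ref{prop:two}. \qed

\section{Proof of Theorem~\ref{thm:beta}}\label{sec:beta}

Write $\theta=\theta(q)$ and $X_t:=|x_{1:t}|^2$.

\subsection{One time step}

Let $T=1$, and let $(L,a)$ attain $\ell=\ell_1$. Write $x=x_1$, $m=m_1$ and $S=L+(x-a)^2$, so that $m\le\min\{x^2,S\}$. We show that $\ell\ge\theta m$.

Suppose that $q\ge1$. If $a\ge x$, then $\ell\ge qx^2/2\ge\theta x^2$. If $a<x$, then $L\ge qa^2$ gives
\[
\ell-\frac S{1+q}-\frac{q(q-1)}{(1+q)^2}x^2\ge\frac q2\Big(a-\frac{2x}{1+q}\Big)^2\ge0,
\]
and the coefficients of $S$ and $x^2$ add up to $\theta$.

Suppose that $q\le1$, so that $\theta\le\frac12$. If $a<x$ or $L\ge m$, then $\ell\ge m/2$. Otherwise $\sqrt m+\sqrt{m-L}\le a\le\sqrt{L/q}$. This forces $L\ge4qm/(1+q)^2$, so again $\ell=L/2\ge\theta m$.

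The point $x=1$ and the atom with $a=2/(1+q)$ and $L=qa^2$ give $m=1$ and $\ell=\theta$. This proves (a).

\subsection{Two-sided bounds}

Let $t\ge2$ and $g:=m_t-\ell_t>0$. An atom attaining $\ell_t$ has $S_t\ge m_t$, so $a_t\ge x_t+\sqrt g$. Hence
\[
m_t-g=\ell_t\ge\kappa X_{t-1}+q(x_t^2+g)\ge\kappa m_t+qg .
\]
Thus $\ell_t\ge(1-(1+q)^{-2})m_t$, and this is trivial if $g=0$. The first $T-1$ coordinates of a configuration again form a configuration. So, by \eqref{eq:basic},
\[
m_T-V\ge(1-\beta_{T-1})m_{T-1}+\ell_T-m_{T-1}\ge(1-\beta_{T-1})\ell_T .
\]
Induction gives the first inequality in (b).

For the second, call a configuration \emph{balanced} if $m_T=X:=|x|^2$. The example above is balanced. Put $\lambda:=1/(q(1+q))$, and let $y,e\in\R^j$ satisfy $y\ge0$, $|e|^2=\lambda X$ and $|y-e|=|y|$. We extend a balanced configuration as follows: append $y$ to $x$, append zeros to all atoms, and add the atom
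\[
a=\big(x/(1+q),\,e\big),\qquad L=q|a|^2 .
\]
The new atom has $S_T=X$ and $S_{T+j}=X+|y|^2$. Its value $S_t-X_t$ is nonincreasing for $t\le T$, so $S_t\ge X_t$ there. Hence the new configuration is balanced, $m_1,\dots,m_T$ are unchanged, and $\ell_1,\dots,\ell_T$ do not increase. If $e_j\ge y_j$, then $V$ increases by at least $(e_j-y_j)^2$.

Take $j=1$ and $e=2y$. Then $X$ is multiplied by $1+\lambda/4=(1-(1+2q)^{-2})^{-1}$, and $X-V$ does not increase. Repeating this $T-1$ times proves (b).

\subsection{Long horizons}

We first bound $\beta_T$ from below. Suppose that a balanced configuration has $V\ge wX$ with $0<w<1$, and let $w'\in(w,1)$ solve $w'=w+\lambda(1-\sqrt{w'})$. Extend the configuration with $j=2$ and
\[
e_1^2=\tfrac12\sqrt{w'}\,\lambda X,\qquad e_2^2=\lambda X-e_1^2,\qquad y=\big(\lambda X/(2e_1),\,0\big),
\]
where $e_1,e_2>0$. The new values satisfy $X'=X(1+\lambda/(2\sqrt{w'}))$ and $V'\ge wX+e_2^2=w'X'$. In the regime of (c), all these numbers $w$ stay bounded away from $1$, by (b). So each extension increases $F(w)$ by $(2+o(1))q^{-2}$. After $\lfloor(T-1)/2\rfloor$ extensions we get $\liminf F(\beta_T)\ge\tau$.

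The matching upper bound rests on the following recursion.

\begin{lem}\label{lem:rec}
For $q\ge1$, $T\ge2$ and $k\ge1$,
\[
\beta_{T+k}\le\beta_T+\frac k{2q^2}\Big(1+\frac1q\Big)\big(1-\sqrt{\beta_T}\big)+\frac5q .
\]
\end{lem}

\begin{proof}
Take a configuration of length $T+k$, continued by zero coordinates. Put $X:=|x|^2$ and $s:=\sqrt{\beta_T}$. For $t\ge2$, let the atom $A^t$, with location $a^t$, attain $\ell_t$. Define nonnegative numbers by
\begin{gather*}
r_t^2:=m_t-m_{t-1},\qquad u_t^2:=m_t-\ell_t,\qquad z_t:=(x_t-a^t_t)_+,\\
\lambda_t:=S_{t-1}(A^t)-m_{t-1},\qquad R_t^2:=r_t^2+\lambda_{t+1}.
\end{gather*}
Then $r_t^2=u_t^2+z_t^2+\lambda_t$, $u_tz_t=0$ and $\lambda_{T+k+1}=0$.

We estimate three coordinates of $a=a^t$. From $S_{t-2}(A^t)\ge m_{t-2}$ we get $(x_{t-1}-a_{t-1})^2\le r_{t-1}^2+\lambda_t$. With $\delta:=S_t(A^t)-m_t\ge0$, we have $a_t^2\ge(x_t+u_t-z_t)^2+\delta$. From $S_{t+1}(A^t)\ge m_{t+1}$ we get $r_{t+1}^2\le\delta+(x_{t+1}-a_{t+1})^2$, and so $(r_{t+1}-x_{t+1})_+^2\le\delta+a_{t+1}^2$. Finally, $\kappa X_{t-2}+q(a_{t-1}^2+a_t^2+a_{t+1}^2)\le\ell_t\le X_t$. Together these give
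\begin{equation}\label{eq:budget}
\Big(x_{t-1}-\sqrt{r_{t-1}^2+\lambda_t}\Big)_+^2+(x_t+u_t-z_t)^2+(r_{t+1}-x_{t+1})_+^2\le\frac X{q^2}+\frac{x_{t-1}^2+x_t^2}q .
\end{equation}

Next we claim that, with the index $t$ omitted from $x,u,z,r,R$,
\begin{equation}\label{eq:step}
u^2-sr^2+s(1-s)x^2+\frac s2(\lambda_t-\lambda_{t+1})\le\frac{1-s}2\Big[(x-R)_+^2+(x+u-z)^2+(r-x)_+^2\Big].
\end{equation}
Put $f(w):=\frac s2w^2+\frac{1-s}2(x-w)_+^2$. This function has minimum $\frac{s(1-s)}2x^2$ at $w=(1-s)x$ and increases afterwards. The claim is equivalent to
\[
\big(1-\tfrac s2\big)u^2+s(1-s)x^2\le\tfrac s2z^2+f(R)+\tfrac{1-s}2\big[(x+u-z)^2+(r-x)_+^2\big].
\]
There are three cases.
\begin{itemize}
\item If $u=0$, the right side is at least $f(z)+f(R)\ge s(1-s)x^2$.
\item If $z=0$ and $u\ge(1-s)x$, then $R\ge r\ge u$ shows that it is at least $(1-\frac s2)u^2+(1-s)x^2$.
\item If $z=0$ and $u\le(1-s)x$, it exceeds the left side by at least $\frac12(1-s)^2x^2+(1-s)xu-\frac12u^2\ge0$.
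\end{itemize}

Now sum \eqref{eq:step} over $T<t\le T+k$, and use \eqref{eq:budget} for $T\le t\le T+k+1$. By \eqref{eq:basic}, $\sum x_t^2\ge\sum r_t^2-X/q$ over the first range. We obtain
\[
\sum_{t=T+1}^{T+k}u_t^2-s^2(m_{T+k}-m_T)\le\frac{1-s}2\Big(\frac{k+2}{q^2}+\frac2q\Big)X+\frac X{4q}.
\]
The first $T$ terms of $V$ add up to at most $s^2m_T$, and $X\le(1+1/q)m_{T+k}$. The lemma follows.
\end{proof}

Take $k=\lceil q^{3/2}\rceil$ in the regime of (c). By (b), $\beta_2\to0$ and $\beta_{T+k}$ stays bounded away from $1$. So Lemma~\ref{lem:rec} gives $F(\beta_{t+k})\le F(\beta_t)+(1+o(1))k/q^2$, uniformly for $2\le t\le T$. Summing along $t=2,2+k,\dots$ yields $\limsup F(\beta_T)\le\tau$. This proves (c). \qed

\begin{proof}[Proof of Corollary~\ref{cor:q}]
By Lemma~\ref{lem:max}, $p_*$ is strictly increasing in $q$. So $p<p_*$ for $q>q_*$ and $p>p_*$ for $q<q_*$, and Theorem~\ref{thm:main} gives the dichotomy. The formulas for $T=1$ solve $p(1-\theta(q))=1$.

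For $q\ge1$, Theorem~\ref{thm:beta}(b) gives $\beta_T\le(2q+T-1)/(1+q)^2$, which is less than $1/p$ when $q\ge2p+\sqrt{pT}$. It also gives $\beta_T\ge1-e^{-(T-1)/(1+2q)^2}$, which is at least $1/p$ when $(1+2q)^2\le(p-1)(T-1)$. Finally, Theorem~\ref{thm:beta}(c) shows that $T/q_*(p,T)^2\to F(1/p)$.
\end{proof}

\appendix

\section{Technical lemmas}\label{app}

The first lemma says that a light atom matters only where the density is small.

\begin{lem}\label{lem:dom}
If $r,z\ge0$ and $L\ge qr^2$, then $L+(z-r)_+^2\ge\min\{z^2,c_qL\}$.
\end{lem}

\begin{proof}
This is trivial for $q\le1$. For $q>1$ we may take $r=\sqrt{L/q}$. At $z_0=(1+q)r/2$ the left side equals $z_0^2=c_qL$. It is nondecreasing in $z$, which settles $z\ge z_0$. After subtracting $z^2$ it is nonincreasing, which settles $z\le z_0$.
\end{proof}

The second lemma says that nothing is gained by creating the displacement after time one.

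\begin{lem}\label{lem:late}
For every configuration of length $T$, every atom $B=(L,b)$ of it, and $1\le t_0\le T$,
\[
m_{t_0}-\Big[\frac L2+|x_{<t_0}-b_{<t_0}|^2+(x_{t_0}-b_{t_0})_+^2\Big]+\sum_{t>t_0}(m_t-\ell_t)\le\beta_T\,m_T .
\]
If $b_{t_0}\le x_{t_0}$, then $\beta_T$ can be replaced by $\beta_{T-t_0+1}$.
\end{lem}

\begin{proof}
The case $t_0=1$ is the definition. For $t_0\ge2$, we replace the first $t_0$ coordinates by two. The point $x$ gets $(x_1',0)$, where $x_1':=|x_{1:t_0}|$. Each atom other than $B$ gets $(x_1'-|x_{1:t_0}-a_{1:t_0}|,\,0)$. Let $\widetilde b:=(b_{<t_0},\,b_{t_0}\wedge x_{t_0})$ and $r:=(b_{t_0}-x_{t_0})_+$. The atom $B$ gets $(x_1'-|x_{1:t_0}-\widetilde b|,\,r)$.

No atom increases in norm, by the triangle inequality and $|\widetilde b|^2+r^2\le|b_{1:t_0}|^2$. So we have a configuration of length $T-t_0+2\le T$, whose quantities we mark with primes. Every atom has $S_2'=S_{t_0}$. Hence $m_2'=m_{t_0}$, and the later terms are unchanged. Moreover $\ell_2'=m_1'$, and $\ell_1'$ is at most the bracket in the statement. Thus $V'$ is at least the left side of the claim. If $r=0$, the second coordinate vanishes identically and can be dropped.
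\end{proof}

\begin{lem}\label{lem:max}
The value $\beta_T(q)$ is attained by a configuration with $m_T>0$ and at most $T$ atoms besides the origin. There is also a maximizing configuration in which $\ell_1$ is attained at an atom $(L,b)$ with $0<L\le2V$. The function $q\mapsto\beta_T(q)$ is strictly decreasing.
\end{lem}

\begin{proof}
Keep only the origin and one minimizer for each $\ell_t$. This preserves the $\ell_t$ and can only increase the $m_t$, so $V/m_T$ does not decrease. After scaling to $m_T=1$, we have $|x|^2\le1/\kappa$ and $q|a|^2\le L\le2$ for all remaining atoms. By compactness a maximizer exists.

If $x_1=0$, delete the first coordinate, add $a_1^2$ to the value $L$ of each atom, and append a zero coordinate. This preserves $m_T$ and does not decrease $V$. Repeating, we may assume that $x_1>0$.

Let $(L,b)$ attain $\ell_1$, and write $e_1$ for the first unit vector of $\R^T$. If $L=0$, then $\ell_1=x_1^2$. Adding the atom $(2x_1\delta,\delta e_1)$ with small $\delta>0$ would then lower $\ell_1$ without changing any $m_t$, contradicting maximality. So $L>0$.

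Put $L':=m_T/c_q$, so that $L'\le2V$ by \eqref{eq:pc}. Suppose that $L>L'$, and add the atom $(L',r'e_1)$ with $r':=\sqrt{L'/q}$. By Lemma~\ref{lem:dom}, no $m_t$ changes. The function $f(r):=qr^2/2+(x_1-r)_+^2$ increases for $r\ge2x_1/(2+q)$, and
\[
r'^2\ge\frac{x_1^2}{(1+q)c_q}\ge\frac{4x_1^2}{(2+q)^2}.
\]
Hence $f(r')\le f(\sqrt{L/q})\le\ell_1$. So the new configuration is a maximizer in which the new atom attains $\ell_1$.

Finally let $0<q_1<q$. The atom $(L,b)$ attaining $\ell_1$ satisfies $L>q_1|b|^2$. Increase $b_1$ slightly and adjust $L$ so that $S_1$ is unchanged. This strictly lowers $\ell_1$, whether $b_1<x_1$ or $b_1\ge x_1$, and it preserves all $m_t$ and all other $\ell_t$. Thus $\beta_T(q_1)>\beta_T(q)$.
\end{proof}

\end{document}
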